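# The sharp Newlander–Nirenberg theorem on strictly pseudoconvex domains with $C^2$ boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary. We prove that every formally integrable almost complex structure on $\overline D$ that is Lipschitz-close to the standard one is induced by an embedding $F:\overline D\to\mathbb C^n$. If the structure is of Hölder–Zygmund class $\Lambda^r$, $1\le r\le\infty$, then $F\in\Lambda^{r+1/2}$. The gain $1/2$ cannot be improved. Closeness in the Lipschitz norm cannot be weakened to closeness in $\Lambda^1$, even for smooth structures.

## 1. Introduction

Let $n\ge2$, $\partial_\alpha=\partial/\partial z_\alpha$ and $\bar\partial_\alpha=\partial/\partial\bar z_\alpha$. An almost complex structure $J$ on $\overline D$ close to the standard one is given by its $(0,1)$ vector fields
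$$X_\alpha=\bar\partial_\alpha+\sum_\beta A_\alpha^\beta\partial_\beta,\qquad 1\le\alpha\le n .$$
A Lipschitz matrix $A$ is *formally integrable* if $[X_\alpha,X_\gamma]=0$ almost everywhere in $D$. The global Newlander–Nirenberg problem asks for an embedding $F:\overline D\to\mathbb C^n$ with $X_\alpha F=0$ for all $\alpha$. Equivalently, $dF$ maps each $X_\alpha$ into the span of the $\bar\partial_\beta$.

We write $\|\cdot\|_r$ for the norm of the Hölder–Zygmund space $\Lambda^r$ when $r<\infty$, and put $\Lambda^\infty=C^\infty$. The sup norm is $\|\cdot\|_\infty$, and $\|\cdot\|_{\rm Lip}$ is the $W^{1,\infty}$ norm. Recall that $\Lambda^{1+\sigma}\subset C^1\subset{\rm Lip}\subset\Lambda^1$ for $\sigma>0$.

### Previous results

For smooth data, the global problem was solved by Hamilton [Ha]. Its local version at a strictly pseudoconvex boundary point was solved by Catlin [C] and by Hanges–Jacobowitz [HJ]. For strictly pseudoconvex domains with $C^2$ boundary, the known results are as follows.

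* Gan and Gong [GG] obtain $F\in\Lambda^{r-1}$ for small $A\in\Lambda^r$, $r>5$.
* Shi [Sh] obtains $F\in\Lambda^s$ for all $s<r+\frac12$ when $A\in\Lambda^r$, $r>\frac32$. He requires $A$ to be small in $\Lambda^{1+\sigma}$, with a threshold depending on a norm of $A$ of order above $\frac32$. To our knowledge this is the best previous result for these domains.
* Gong and Shi [GS] obtain the same almost-$\frac12$ gain, for $r>\frac52$, on a larger class of domains in complex manifolds.

Shi conjectured that the gain is exactly $\frac12$, and asked whether $A\in C^1$, or $A\in\Lambda^r$ with $r>1$, suffices. The exact gain is also posed as an open problem in [GS]. We settle Shi's conjecture and his question. We do not treat the more general domains of [GS].

### New results

**Theorem A.** *Let $D\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary. There are $\delta,C>0$, depending only on $D$, with the following property. If $A$ is formally integrable and $\|A\|_{\rm Lip}\le\delta$, then there is an embedding $F:\overline D\to\mathbb C^n$ with $X_\alpha F=0$ such that:*

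1. *$\|F-{\rm id}\|_{3/2}\le C\|A\|_{\rm Lip}$;*
2. *for every $r\in[1,\infty]$, if $A\in\Lambda^r(\overline D)$ then $F\in\Lambda^{r+1/2}(\overline D)$;*
3. *if $A\in\Lambda^r(\overline D)$ for some $r>\frac32$, then $F(D)$ is strictly pseudoconvex with $C^2$ boundary.*

*The same $\delta$ and $C$ work for all domains sufficiently $C^2$-close to $D$.*

Both the conclusion and the hypothesis are optimal in the Hölder–Zygmund scale.

**Theorem B.** *Let $\mathbb B\subset\mathbb C^n$ be the unit ball and $p=(1,0,\dots,0)$. Call $F$ a chart at $p$ if it is a $C^1$ map from a neighbourhood of $p$ in $\overline{\mathbb B}$ to $\mathbb C^n$ with $X_\alpha F=0$ and $dF(p)$ invertible.*

1. *For each $r\in[1,\infty)$ there are formally integrable $A$, arbitrarily small in $\Lambda^r\cap{\rm Lip}$, with no chart at $p$ of class $\Lambda^s$ for any $s>r+\frac12$.*
2. *There are formally integrable $A\in C^\infty(\overline{\mathbb B})$, arbitrarily small in $\Lambda^1$, with no chart at $p$.*

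The local theorem needs no smallness assumption. The Levi form of a function $\rho$ with respect to $J$ is $\mathcal L_J\rho(v)=-d(d\rho\circ J)(v,Jv)$.

**Theorem C.** *Let $\rho$ be $C^2$ near $p\in\mathbb R^{2n}$, with $\rho(p)=0$ and $d\rho(p)\ne0$. Let $J$ be a formally integrable structure of class $C^1\cap\Lambda^r$ on $\{\rho\le0\}$, where $1\le r\le\infty$. Suppose that $\mathcal L_J\rho$ is positive definite on the $J$-complex tangent space of $\{\rho=0\}$ at $p$. Then there are $J$-holomorphic coordinates of class $\Lambda^{r+1/2}$ on a neighbourhood of $p$ in $\{\rho\le0\}$.*

### Method

The proofs in [GG, Sh, GS] use Nash–Moser iteration on a sequence of moving domains. We keep the domain fixed and solve a linear equation. Let
$$\bar\partial_A=\sum_\alpha d\bar z_\alpha\wedge X_\alpha ,$$
where $X_\alpha$ acts on the coefficients of $(0,q)$-forms. Put $A^\beta=\sum_\alpha A^\beta_\alpha d\bar z_\alpha=\bar\partial_Az_\beta$. Formal integrability says that $\bar\partial_AA^\beta=0$. So we may take $F_\beta=z_\beta-u_\beta$, where $\bar\partial_Au_\beta=A^\beta$.

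Let $Z^r$ be the Banach space of $(0,1)$-forms $\phi\in\Lambda^r(\overline D)$ with $\bar\partial_A\phi=0$ in $D$ in the sense of distributions.

**Theorem D.** *Let $D_0\subset\mathbb C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary, and let $m\ge2$ be an integer. There are $\delta_m,C_m>0$ such that the following holds for all $D$ sufficiently $C^2$-close to $D_0$. If $A$ is formally integrable on $\overline D$ and $\|A\|_{\rm Lip}\le\delta_m$, then there is a linear operator $T:Z^1\to\Lambda^{3/2}(\overline D)$ with $\bar\partial_AT\phi=\phi$ and*
$$\|T\phi\|_{r+1/2}\le C_m\big(\|\phi\|_r+\|A\|_r\|\phi\|_1\big)$$
*whenever $1\le r\le m$, $A\in\Lambda^r$ and $\phi\in Z^r$.*

We adapt to $\bar\partial_A$ the solution operator of Lieb–Range [LR] and Gong [G], which integrates over the exterior of $D$. Our support function is $J$-holomorphic only up to an error of size $\|A\|_{\rm Lip}|\zeta-z|$. This error costs half a derivative, which is exactly what the operator gains. The remainder therefore has order zero and is removed by a Neumann series.

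Correcting an approximate Cauchy–Fantappiè kernel by an operator equation is an idea found in Kerzman–Stein [KS]. We organize the algebra by a Koszul complex, as in Andersson [A].

## 2. Preliminaries

A *defining function* of $D$ is a real function $\rho\in C^2(\mathbb C^n)$, equal to a positive constant near infinity, with $D=\{\rho<0\}$ and $d\rho\ne0$ on $\{\rho=0\}$. Fix a defining function $\rho_0$ of $D_0$. Closeness of $D$ to $D_0$ means that
$$\eta=\|\rho-\rho_0\|_{C^2}$$
is small. Replacing $\rho_0,\rho$ by $e^{C\rho_0}-1,e^{C\rho}-1$, we assume that $\rho_0$ is strictly plurisubharmonic near $\partial D_0$.

In §§2–5 we fix $m$ and put
$$\ell=m+2,\qquad\varepsilon=\|A\|_{\rm Lip},\qquad d(\zeta)={\rm dist}(\zeta,D).$$
We assume that $\varepsilon$ and $\eta$ are small. The letter $r$ denotes any number in $[1,m]$ with $A\in\Lambda^r$. The value $r=1$ is always allowed, and $\|A\|_1\lesssim\varepsilon$. Implicit constants depend only on $\rho_0$, $m$ and the number of derivatives taken. In particular they are independent of $r$.

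### Function spaces

Let $\Delta_j$, $j\ge0$, be the Littlewood–Paley projections, and let $S_j=\sum_{i\le j}\Delta_i$; see [BCD, Ch. 2]. On $\mathbb C^n$ we use the norm $\|u\|_s=\sup_j2^{js}\|\Delta_ju\|_\infty$ for $s\ge0$. On $\overline D$ we use the restriction norm.

Let $E$ be Stein's extension operator [St, Ch. VI], followed by a fixed cutoff. It is bounded from $W^{l,\infty}(D)$ to $W^{l,\infty}(\mathbb C^n)$ for all $l\ge0$, uniformly for $D$ near $D_0$.

We use four standard facts. In the first two, $\frac12\le s\le m+1$ and the domain is $D$ or $\mathbb C^n$.

**(F1)** If $\|u_j\|_{W^{l,\infty}}\le M2^{j(l-s)}$ for $l=0,\ell$ and all $j\ge0$, then $\|\sum u_j\|_s\lesssim M$.

Indeed, $\|\Delta_iEu_j\|_\infty\lesssim M2^{-js}\min(1,2^{(j-i)\ell})$, and we sum over $j$. This also shows that $E$ is bounded on $\Lambda^s$.

**(F2)** $\|uv\|_s\lesssim\|u\|_\infty\|v\|_s+\|u\|_s\|v\|_\infty$.

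**(F3)** On $\mathbb C^n$, $\|g\nabla a\|_{r-1}\lesssim\|g\|_\infty\|a\|_r+\|g\|_r\|\nabla a\|_\infty$.

To see this, use Bony's decomposition $g\nabla a=\sum_jS_{j-3}g\,\Delta_j\nabla a+\sum_j\Delta_jg\,S_{j+2}\nabla a$. The terms of the first sum have spectra in dyadic annuli. The second sum is estimated by (F1) with $s=r$.

**(F4)** Let $k$ be smooth on $\mathbb C^n\setminus\{0\}$ and homogeneous of degree $1-2n$. Let $g$ be bounded and supported in a fixed ball. Then $\|k*g\|_{\Lambda^{s+1}(\overline D)}\lesssim\|k\|_{C^2(S^{2n-1})}\|g\|_s$ for $0\le s\le m$.

This follows from $\|\Delta_j(\chi k)\|_{L^1}\lesssim2^{-j}\|k\|_{C^2(S^{2n-1})}$, where $\chi$ is a cutoff.

### Operators with Lipschitz coefficients

A Lipschitz vector field acts on $L^1_{\rm loc}$ by the rule $a\,\partial u=\partial(au)-(\partial a)u$. By Friedrichs' lemma, its commutator with mollification tends to zero in $L^1_{\rm loc}$. Hence the Leibniz rule holds for locally bounded forms whose $\bar\partial_A$ is locally integrable.

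For $u\in W^{1,1}_{\rm loc}$, approximation by smooth forms gives
$$\bar\partial_A^2u=\sum_\beta N^\beta\wedge\partial_\beta u,\qquad N^\beta=\bar\partial_AA^\beta. \tag{2.1}$$
The same remarks apply to the operator $\mathcal D$ of §5.

## 3. An almost closed extension

Fix a small $c_0\in(0,1]$ and put $\Sigma=\{\zeta\notin D:d(\zeta)\le c_0\}$. Choose smooth cutoffs $\chi_j$ equal to $1$ on $\{d\le c_02^{-j-1}\}$, supported in $\{d\le c_02^{-j}\}$, and satisfying $|\nabla^l\chi_j|\lesssim2^{jl}$. For a function or form $u$ on $\overline D$, set
$$u^{(\nu)}=\sum_{j\le\nu}\chi_j\Delta_jEu,\qquad\tilde u=\lim_{\nu\to\infty}u^{(\nu)} .$$
Then $\tilde u=u$ on $D$, and $\|\tilde u\|_r\lesssim\|u\|_r$ by (F1). For any vector field $X$, summation by parts gives
$$Xu^{(\nu)}=\sum_{j\le\nu}(X\chi_j)\Delta_jEu+\sum_{j<\nu}(\chi_j-\chi_{j+1})XS_jEu+\chi_\nu XS_\nu Eu. \tag{3.1}$$
The $j$-th term of each sum is supported where $d\approx2^{-j}$. It follows that
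$$\|\tilde u\|_{\rm Lip}\lesssim\|u\|_{\rm Lip},\qquad|\nabla u^{(\nu)}|\lesssim\|u\|_1\,d^{-1/2}\quad\text{outside }\overline D. \tag{3.2}$$
For the second bound we used $\|\nabla S_jEu\|_\infty\lesssim2^{j/2}\|u\|_1$.

**From now through §5, $A$ denotes the extension $\tilde A$.** It need not be formally integrable outside $D$. For $\phi\in Z^r$ put
$$M_r=\|\phi\|_r+\|A\|_r\|\phi\|_1,\qquad\psi=\bar\partial_A\tilde\phi .$$
Note that $M_1\lesssim\|\phi\|_1$.

**Lemma 1.** *The distributions $\psi$ and $\bar\partial_A\psi$ on $\mathbb C^n$ are integrable forms supported in $\Sigma$. There they satisfy*
$$|\psi|\lesssim M_r\,d^{\,r-1},\qquad|\bar\partial_A\psi|\lesssim\|A\|_r\|\phi\|_1\,d^{\,r-3/2}.$$

*Proof.* Let $t=2^{-j}$ and $\phi_j=S_jE\phi$. We first show that
$$|\bar\partial_A\phi_j|\lesssim M_rt^{r-1}\quad\text{on }\{d\le t\}. \tag{3.3}$$
Put $g=\bar\partial_{S_jA}\phi_j$. We have $\|A-S_jA\|_\infty\lesssim t^r\|A\|_r$ and $\|\nabla\phi_j\|_\infty\lesssim t^{-1}\|\phi\|_1$. Together with the product estimate in $W^{\ell,\infty}$, these give
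$$|g-\bar\partial_A\phi_j|\lesssim M_rt^{r-1},\qquad|\nabla^\ell g|\lesssim M_rt^{r-1-\ell}.$$
In $D$ we have $\bar\partial_A\phi_j=\bar\partial_A(\phi_j-\phi)$ and $|\phi_j-\phi|\lesssim t^r\|\phi\|_r$. Integration by parts therefore yields
$$\Big|\int\theta g\Big|\lesssim M_rt^{r-1}\big(\|\theta\|_{L^1}+t\|\nabla\theta\|_{L^1}\big),\qquad\theta\in C_c^\infty(D). \tag{3.4}$$

Let $d(x)\le t$. Choose a ball $B(y,ct)\subset D\cap B(x,Ct)$. Let $q$ be the Taylor polynomial of degree $\ell-1$ at $x$ of one coefficient of $g$. On $B(x,Ct)$ it differs from that coefficient by $O(M_rt^{r-1})$. Let $\|q\|$ be the supremum of $|q|$ on $B(x,Ct)$.

Apply (3.4) with $\theta=\bar q\,\theta_0((\cdot-y)/ct)$, where $\theta_0\ge0$ is a fixed bump function in the unit ball. All norms on polynomials of degree less than $\ell$ are equivalent, so after rescaling we get
$$t^{2n}\|q\|^2\lesssim\int\theta q\lesssim M_rt^{r-1}t^{2n}\|q\|.$$
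Thus $|g(x)|\lesssim M_rt^{r-1}$, which proves (3.3).

By (3.1) and (3.3),
$$|\bar\partial_A\phi^{(\nu)}|\lesssim M_r\max(d,2^{-\nu})^{r-1}.$$
Hence $\bar\partial_A\phi^{(\nu)}\to\psi$ weak-$*$ in $L^\infty$. Since $\psi=0$ in $D$, the assertions about $\psi$ follow.

Applying them to $\phi=A^\beta$ shows that $N^\beta$ is supported in $\Sigma$ and $|N^\beta|\lesssim\|A\|_rd^{\,r-1}$. Now take $u=\phi^{(\nu)}$ in (2.1). The left side converges to $\bar\partial_A\psi$ as a distribution, by the weak-$*$ convergence above. The right side converges in $L^1$, by (3.2) and dominated convergence, and its limit satisfies the stated bound. ∎

## 4. The support function and integral estimates

Write $h=\zeta-z$ and $x\cdot y=\sum x_\alpha y_\alpha$. We use the Henkin–Ramírez construction for the fixed domain $D_0$, in the following form [HL, §§2.4–2.5].

There are a neighbourhood $V$ of $\partial D_0$, constants $c,\sigma>0$, and a $C^1$ map $w^0(\zeta,z)\in\mathbb C^n$ on $V\times(V\cup D_0)$, holomorphic in $z$, such that $\Phi^0=w^0\cdot h$ has these properties:

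* $\Phi^0\ne0$ for $|h|\ge\sigma$.
* For $|h|\le\sigma$, we have $\Phi^0=H(\zeta,z)\big(\partial\rho_0(\zeta)\cdot h-q_\zeta(h)\big)$. Here $H$ is $C^1$ and nowhere zero, $q_\zeta$ is a holomorphic quadratic form with $C^1$ coefficients, and
$$2\,{\rm Re}\big(\partial\rho_0(\zeta)\cdot h-q_\zeta(h)\big)\ge\rho_0(\zeta)-\rho_0(z)+c|h|^2 .$$

Dividing $w^0$ by $H(\zeta,\zeta)$, we arrange that $H(\zeta,\zeta)=1$. Then $w^0(\zeta,\zeta)=\partial\rho_0(\zeta)$. For small $c_0$ and $\eta$, the set $\Sigma\times\overline D$ lies in a fixed compact subset of $V\times(V\cup D_0)$. By Cauchy's estimates, all $z$-derivatives of $w^0$ and $\nabla_\zeta w^0$ are bounded there.

We now adapt these data to $A$ and $\rho$. Put $(A\bar h)_\beta=\sum_\alpha A^\beta_\alpha\bar h_\alpha$. Define $\xi:\mathbb C^n\to\mathbb C^n$ by the real-linear system
$$\xi_\alpha-\overline{\textstyle\sum_\beta A^\beta_\alpha\xi_\beta}=\partial_\alpha\rho .$$
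Then $\|\xi\|_{\rm Lip}\lesssim1$ and $|\xi-\partial\rho_0|\lesssim\varepsilon+\eta$. Set
$$W=h-A(\zeta)\bar h,\qquad w=w^0(\zeta,z)-\partial\rho_0(\zeta)+\xi(\zeta),$$
$$\Psi=\bar h\cdot W,\qquad\Phi=w\cdot W,\qquad L_x(h)=\xi(x)\cdot\big(h-A(x)\bar h\big).$$
We have $|\Psi|\approx|h|^2$. The choice of $\xi$ ensures that
$$2\,{\rm Re}\,L_x(h)=d\rho_x(h). \tag{4.1}$$

**Lemma 2.** *For $\zeta\in\Sigma$ and $z\in D$,*
$$d(\zeta)+|h|^2+|L_z(h)|\lesssim|\Phi|\lesssim|h|. \tag{4.2}$$
*Moreover, for $\frac12\le s\le m$ and $t>0$,*
$$\int_{\{\zeta\in\Sigma:\,|\Phi|\le t\}}d(\zeta)^{s-1}|h|^{3-2n}\,dV(\zeta)\lesssim t^{s+3/2}. \tag{4.3}$$

*Proof.* The upper bound in (4.2) is clear. For $|h|\ge\sigma$, the lower bound follows from $\Phi-\Phi^0=O(\varepsilon+\eta)$.

Let $|h|\le\sigma$ and put $\Gamma=L_\zeta(h)-q_\zeta(h)$. By (4.1) and Taylor's formula for $\rho-\rho_0$,
$$2\,{\rm Re}\,\Gamma\ge\rho(\zeta)-\rho(z)+(c-C\eta)|h|^2\gtrsim d(\zeta)+|h|^2.$$
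Since $w^0-\partial\rho_0(\zeta)$ and $1-H$ are $O(|h|)$,
$$\begin{aligned}\Phi&=L_\zeta(h)+\Phi^0-\partial\rho_0(\zeta)\cdot h+O(\varepsilon|h|^2)\\&=H\Gamma+(1-H)\big(L_\zeta(h)-\partial\rho_0(\zeta)\cdot h\big)+O(\varepsilon|h|^2)\\&=H\Gamma+O\big((\varepsilon+\eta)|h|^2\big).\end{aligned}$$
So $|\Phi|\gtrsim|\Gamma|$. Also $L_z(h)=\Gamma+O(|h|^2)$, because $\xi$ and $A$ are Lipschitz. This proves (4.2).

For (4.3), first let $t\le t_0$ with $t_0$ small. If the region of integration is nonempty, then $z$ is near $\partial D$. Hence $L_z:\mathbb R^{2n}\to\mathbb C$ is uniformly surjective, being close to $h\mapsto\partial\rho_0(z)\cdot h$. Let $h'$ be the orthogonal projection of $h$ to $\ker L_z\cong\mathbb R^{2n-2}$. By (4.1),
$$\zeta\mapsto(x,y,h')=\big(\rho(\zeta),\,{\rm Im}\,L_z(h),\,h'\big)$$
is uniformly bi-Lipschitz on a ball of fixed radius about $z$. By (4.2), the integral is at most a constant times
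$$\int_0^{Ct}x^{s-1}dx\int_{|y|\le Ct}dy\int_{|h'|\le C\sqrt t}|h'|^{3-2n}dh'\lesssim t^s\cdot t\cdot t^{1/2}.$$
On $\{|\Phi|\ge t_0\}$ we have $|h|\gtrsim1$, so that region contributes $O(1)$. This covers $t>t_0$. ∎

Call a kernel $k(\zeta,z)$ on $\Sigma\times D$ *of type $\kappa$* if it is measurable, smooth in $z$, and
$$|\nabla_z^lk|\lesssim|h|^{3-2n}|\Phi|^{-\kappa-l}\qquad(l\ge0).$$

**Lemma 3.** *Let $f$ be a function on $\Sigma$, and put $[f]_s={\rm ess\,sup}\,d^{1-s}|f|$.*

*(a) If $k$ has type $\kappa\in\{1,\frac32\}$ and $\frac12\le s\le m$, then*
$$\Big\|\int_\Sigma kf\,dV\Big\|_{s+3/2-\kappa}\lesssim[f]_s .$$

*(b) If $k$ has type $2$ and $a$ is an entry of $A$, then*
$$\Big\|\int_\Sigma\big(a(z)-a(\zeta)\big)kf\,dV\Big\|_r\lesssim\varepsilon[f]_r+\|A\|_r[f]_1 .$$

*Proof.* Take a smooth dyadic partition of unity $1=\sum_{j\ge0}\vartheta_j(\Phi)$, with $|\Phi|\approx2^{-j}$ on the support of the $j$-th term. Put $k_j=\vartheta_j(\Phi)k$. All $z$-derivatives of $\Phi$ are bounded, so (4.3) gives
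$$\int_\Sigma|\nabla_z^lk_j|\,|f|\,dV\lesssim[f]_s\,2^{j(l+\kappa-s-3/2)}. \tag{4.4}$$
Part (a) follows from (F1).

For (b), in the term containing $k_j$ write
$$a(z)-a(\zeta)=\big(S_ja(z)-a(\zeta)\big)+\sum_{i>j}\Delta_ia(z).$$
On the support of $k_j$ we have $|h|\lesssim2^{-j/2}$. Hence there
$$\big|\nabla_z^l\big(S_ja(z)-a(\zeta)\big)\big|\lesssim\varepsilon2^{j(l-1/2)}\qquad(l\ge0).$$
By (4.4) with $s=r$ and by (F1), the first terms add up to a function of $\Lambda^r$ norm $O(\varepsilon[f]_r)$.

The remaining terms add up to $\sum_i(\Delta_ia)g_i$, where $g_i=\sum_{j<i}\int k_jf\,dV$. By (4.4) with $s=1$,
$$\|g_i\|_{W^{l,\infty}}\lesssim[f]_1\sum_{j<i}2^{j(l-1/2)}\lesssim[f]_12^{il}.$$
So (F1) bounds the $\Lambda^r$ norm of this sum by $C\|A\|_r[f]_1$. ∎

**Lemma 4.** *Let $k(\mathsf a,h)$ be a fixed smooth function of a small matrix $\mathsf a$ and of $h\ne0$. Assume it is holomorphic in $\mathsf a$ and homogeneous of degree $1-2n$ in $h$. For $g$ supported in $\{d\le1\}$, put*
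$$\mathcal Ig(z)=\int k(A(\zeta),\zeta-z)\,g(\zeta)\,dV(\zeta).$$
*Then, on $\overline D$,*
$$\|\mathcal Ig\|_{r+1}\lesssim\|g\|_r+\|A\|_r\|g\|_\infty,\qquad\|\mathcal I(g\nabla A)\|_r\lesssim\varepsilon\|g\|_r+\|A\|_r\|g\|_\infty .$$

*Proof.* Expand $k=\sum_I\mathsf a^Ik_I(h)$ in monomials. Cauchy's estimates give $\|k_I\|_{C^2(S^{2n-1})}\le C^{|I|+1}$. For $|I|\ge1$, repeated use of (F2) gives
$$\|A^Ig\|_r\lesssim(C\varepsilon)^{|I|-1}\big(\varepsilon\|g\|_r+\|A\|_r\|g\|_\infty\big).$$
For all $I$, (F3) gives
$$\|A^Ig\nabla A\|_{r-1}\lesssim(C\varepsilon)^{|I|}\|g\|_\infty\|A\|_r+\varepsilon\|A^Ig\|_r.$$
Apply (F4) to each term and sum. The series converge because $\varepsilon$ is small. ∎

## 5. Proof of Theorem D

### 5.1. The kernels

We work in the exterior algebra on the $3n$ anticommuting generators $e_\alpha,d\bar\zeta_\alpha,d\bar z_\alpha$, and omit wedge signs. Let $X_\alpha$ act in the variable $\zeta$, and put
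$$Y_\alpha=\frac{\partial}{\partial\bar z_\alpha}+\sum_\beta A^\beta_\alpha(\zeta)\frac\partial{\partial z_\beta},\qquad\mathcal D=\sum_\alpha\big(d\bar\zeta_\alpha X_\alpha+d\bar z_\alpha Y_\alpha\big).$$
The coefficients of $Y_\alpha$ are evaluated at $\zeta$, so all kernels below are smooth in $z$ off the diagonal. A direct computation gives
$$\mathcal DW_\beta=-\sum_{\alpha,\gamma}(X_\alpha A^\beta_\gamma)(\zeta)\,\bar h_\gamma\,d\bar\zeta_\alpha . \tag{5.1}$$

Put $b=\sum\bar h_\alpha e_\alpha$, and identify $w$ with $\sum w_\alpha e_\alpha$. With $d\bar h_\alpha=d\bar\zeta_\alpha-d\bar z_\alpha$, define
$$\omega_0=\mathcal Db=\sum d\bar h_\alpha e_\alpha,\qquad\omega_1=\mathcal Dw,$$
$$\mu_0=\sum\bar h_\beta\mathcal DW_\beta,\qquad\mu_1=\sum w_\beta\mathcal DW_\beta,$$
$$u_i=\frac{b\,\omega_0^i}{\Psi^{i+1}},\qquad v_j=\frac{w\,\omega_1^j}{\Phi^{j+1}},\qquad B=u_{n-1},\qquad K=\sum_{i+j=n-2}u_iv_j .$$
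The form $B$ is odd and locally integrable on $\mathbb C^n\times\mathbb C^n$. The form $K$ is even and, by (4.2), is defined on an open neighbourhood of $\Sigma\times D$.

**Lemma 5.** *Let $\delta_0$ be the Dirac mass at $0$. In the sense of distributions,*
$$\mathcal DB=\pi^n\delta_0(h)\prod_\alpha(d\bar h_\alpha e_\alpha)-n\frac{\mu_0}\Psi B, \tag{5.2}$$
$$\mathcal DK=B-v_{n-1}+Q, \tag{5.3}$$
*where*
$$Q=\sum_{i+j=n-2}\left[j\,u_i\frac{w\,\omega_1^{j-1}\mathcal D\omega_1}{\Phi^{j+1}}-\Big((i+1)\frac{\mu_0}\Psi+(j+1)\frac{\mu_1}\Phi\Big)u_iv_j\right].$$

*Proof.* In the variables $(\zeta,h)$ we have
$$\mathcal D=\sum d\bar h_\alpha Z_\alpha+\sum d\bar\zeta_\alpha X_\alpha,\qquad Z_\alpha=\frac\partial{\partial\bar h_\alpha}+\sum_\beta A^\beta_\alpha(\zeta)\frac\partial{\partial h_\beta},$$
where $X_\alpha$ now acts with $h$ fixed. The second sum, applied to $B$, gives $-n\mu_0B/\Psi$. The first gives
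$$(n-1)!\sum_\alpha Z_\alpha\big(\bar h_\alpha\Psi^{-n}\big)\prod_\gamma(d\bar h_\gamma e_\gamma).$$
Fix $\zeta$ and write $\mathsf a=A(\zeta)$. Since $Z_\alpha\Psi=W_\alpha$, the scalar factor vanishes for $h\ne0$. It is homogeneous of degree $-2n$, so it equals $c(\mathsf a)\delta_0$, with $c$ holomorphic in $\mathsf a$. The substitution $h\mapsto e^{i\theta}h$ shows that $c(\mathsf a)=c(e^{-2i\theta}\mathsf a)$. Hence $c(\mathsf a)=c(0)$, and $c(0)=\pi^n$ by the divergence theorem. This proves (5.2).

Let $\iota$ be the odd derivation, linear over functions, with $\iota e_\alpha=W_\alpha$ and $\iota\,d\bar\zeta_\alpha=\iota\,d\bar z_\alpha=0$. Then
$$\iota u_0=\iota v_0=1,\qquad\mathcal D\Psi=\mu_0-\iota\omega_0,\qquad\mathcal D\Phi=\mu_1-\iota\omega_1.$$
Since $\mathcal D\omega_0=0$, the Leibniz rule gives
$$\mathcal Du_i=\iota u_{i+1}-(i+1)\frac{\mu_0}\Psi u_i,$$
$$\mathcal Dv_j=\iota v_{j+1}-(j+1)\frac{\mu_1}\Phi v_j-j\frac{w\,\omega_1^{j-1}\mathcal D\omega_1}{\Phi^{j+1}}.$$
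The sum $\sum_{i+j=n-1}u_iv_j$ vanishes, because it has degree $n+1$ in the $e_\alpha$. Applying $\iota$ to it yields
$$\sum_{i+j=n-2}\big((\iota u_{i+1})v_j-u_i\,\iota v_{j+1}\big)=u_{n-1}-v_{n-1}.$$
The last three identities give (5.3). ∎

Let $v'$ be the sum of those terms of $v_{n-1}$ that contain some $d\bar z_\alpha$. The other terms have degree $n-1$ in $d\bar\zeta$, while $\psi(\zeta)$ has degree $2$. Hence $v_{n-1}\psi=v'\psi$. Also put
$$\tau=\sum_{\alpha,\beta}(\partial_\beta A^\beta_\alpha)(\zeta)\,d\bar\zeta_\alpha.$$

**Lemma 6.** *The kernel $K$ has type $1$, and $\nabla_zK$ has type $2$. The kernel $Q+\tau K-v'$ is $\varepsilon$ times a kernel of type $\frac32$.*

*Proof.* Write $f=\mathcal O(g)$ if $|\nabla^l_zf|\lesssim g\,|\Phi|^{-l}$ for all $l\ge0$. Such bounds can be multiplied. Since $|\Phi|\lesssim|h|\lesssim1$, we have
$$b=\mathcal O(|h|),\quad\Psi^{-1}=\mathcal O(|h|^{-2}),\quad\Phi^{-1}=\mathcal O(|\Phi|^{-1}),\quad w,\omega_0,\omega_1=\mathcal O(1).$$
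Using $|h|^2\lesssim|\Phi|$, we get for $i+j=n-2$
$$u_iv_j=\mathcal O\big(|h|^{-2i-1}|\Phi|^{-j-1}\big)=\mathcal O\big(|h|^{3-2n}|\Phi|^{-1}\big).$$
This proves the assertions about $K$.

By (5.1),
$$\mu_0/\Psi=\mathcal O(\varepsilon),\qquad\mu_1/\Phi=\mathcal O(\varepsilon|h|/|\Phi|)=\mathcal O(\varepsilon|\Phi|^{-1/2}).$$
The coefficients of $\mathcal D\omega_1=\mathcal D^2w$ are obtained by applying $[X_\alpha,X_\gamma]$ and $[X_\alpha,Y_\gamma]$ to $w$. These are vector fields whose coefficients are $O(\varepsilon)$ and independent of $z$. Thus $\mathcal D\omega_1=\mathcal O(\varepsilon)$. Clearly $\tau=\mathcal O(\varepsilon)$. These bounds handle $Q$ and $\tau K$.

Finally, $w$ is holomorphic in $z$, so $Y_\alpha w=\mathcal O(\varepsilon)$. Therefore
$$v'=\mathcal O(\varepsilon|\Phi|^{-n})=\mathcal O\big(\varepsilon|h|^{3-2n}|\Phi|^{-3/2}\big).\qquad∎$$

### 5.2. An approximate solution operator

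Let $\Theta$ be a form on $\mathbb C^n_\zeta\times D_z$ with compact support in $\zeta$. Take the coefficient of the even element $\prod_\alpha(d\bar\zeta_\alpha e_\alpha)$ in $\Theta$; it is a form in the $d\bar z_\alpha$. Let $\langle\Theta\rangle$ be its integral against $\pi^{-n}dV(\zeta)$.

For locally integrable $\Theta$, integration by parts in $\zeta$ gives the distributional identity
$$\bar\partial_A\langle\Theta\rangle=\langle\mathcal D\Theta\rangle+\langle\tau\Theta\rangle+\mathcal C\Theta, \tag{5.4}$$
where
$$\mathcal C\Theta=\sum_{\alpha,\beta}d\bar z_\alpha\Big(A^\beta_\alpha(z)\,\partial_\beta\langle\Theta\rangle-\partial_\beta\big\langle A^\beta_\alpha(\zeta)\Theta\big\rangle\Big).$$

For $\phi\in Z^1$, regard $\tilde\phi$ and $\psi$ as forms in $\zeta$, and define
$$P\phi=\langle B\tilde\phi+K\psi\rangle,\qquad R\phi=\phi-\bar\partial_AP\phi .$$
These linear operators do not depend on $r$.

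**Proposition 7.** *The operator $R$ maps $Z^r$ to $Z^r$, and*
$$\|P\phi\|_{r+1/2}\lesssim\|\phi\|_r+\|A\|_r\|\phi\|_1,\qquad\|R\phi\|_r\lesssim\varepsilon\|\phi\|_r+\|A\|_r\|\phi\|_1 .$$

*Proof.* Lemma 4 gives $\|\langle B\tilde\phi\rangle\|_{r+1}\lesssim M_r$. Lemmas 1, 3(a) and 6 give $\|\langle K\psi\rangle\|_{r+1/2}\lesssim M_r$. This proves the first estimate. In particular $P\phi\in C^1(\overline D)$. Since $N^\beta=0$ in $D$, (2.1) shows that $\bar\partial_AR\phi=0$.

Next,
$$\mathcal D(B\tilde\phi)=(\mathcal DB)\tilde\phi-B\psi,\qquad\mathcal D(K\psi)=(\mathcal DK)\psi+K\bar\partial_A\psi .$$
The first identity holds for the smooth forms $\phi^{(\nu)}$. It passes to the limit because $\phi^{(\nu)}\to\tilde\phi$ uniformly and $\bar\partial_A\phi^{(\nu)}\to\psi$ weak-$*$. The second is the Leibniz rule of §2, which applies by Lemma 1. It holds on all of $\mathbb C^n\times D$ because $\psi$ is supported in $\Sigma$.

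Insert (5.2) and (5.3). The two terms $B\psi$ cancel. The Dirac term contributes $\phi(z)$, since $d\bar\zeta_\alpha$ and $d\bar z_\alpha$ agree after multiplication by $\prod_\gamma(d\bar h_\gamma e_\gamma)$. Thus (5.4) becomes
$$\begin{aligned}-R\phi={}&\big\langle(\tau-n\mu_0/\Psi)B\tilde\phi\big\rangle+\mathcal C(B\tilde\phi)\\&+\big\langle(Q+\tau K-v')\psi\big\rangle+\big\langle K\bar\partial_A\psi\big\rangle+\mathcal C(K\psi).\end{aligned}$$
Put $M'=\varepsilon\|\phi\|_r+\|A\|_r\|\phi\|_1$. Note that $\varepsilon M_r+\|A\|_rM_1\lesssim M'$. We show that each of the five terms has $\Lambda^r$ norm $O(M')$.

1. By (5.1), the first term is a sum of terms $\mathcal I(\tilde\phi\,\nabla A)$ as in Lemma 4. That lemma gives the bound.

2. By (F2), and Lemma 4 with the exponents $r$ and $1$,
$$\|A\,\partial\langle B\tilde\phi\rangle\|_r\lesssim\varepsilon M_r+\|A\|_rM_1.$$
By Lemma 4 with $g=A\tilde\phi$, and (F2), we also have $\|\partial\langle AB\tilde\phi\rangle\|_r\lesssim M'$.

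3. By Lemmas 1, 6 and 3(a), with $\kappa=\frac32$ and $s=r$, the third term has norm $O(\varepsilon M_r)$.

4. By the same lemmas, with $\kappa=1$ and $s=r-\frac12$, the fourth term has norm $O(\|A\|_r\|\phi\|_1)$.

5. The last term equals
$$\sum_{\alpha,\beta}d\bar z_\alpha\Big\langle\big(A^\beta_\alpha(z)-A^\beta_\alpha(\zeta)\big)\frac{\partial K}{\partial z_\beta}\psi\Big\rangle .$$
By Lemmas 1, 6 and 3(b), its norm is $O(\varepsilon M_r+\|A\|_rM_1)$. ∎

### 5.3. The Neumann series

Recall that $\|A\|_1\lesssim\varepsilon$. If $\varepsilon\le\delta_m$ and $\delta_m$ is small, Proposition 7 gives
$$\|R\phi\|_1\le\tfrac12\|\phi\|_1,\qquad\|R\phi\|_r\le\tfrac12\|\phi\|_r+C\|A\|_r\|\phi\|_1 .$$
By induction,
$$\|R^j\phi\|_r\le2^{-j}\|\phi\|_r+Cj2^{1-j}\|A\|_r\|\phi\|_1 .$$
So $\sum_jR^j\phi$ converges in $Z^r$, however large $\|A\|_r$ is. Put $T=P\sum_{j\ge0}R^j$. Then
$$\bar\partial_AT=(I-R)\sum_{j\ge0}R^j=I,$$
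and the estimate for $T$ follows from the one for $P$. This proves Theorem D. ∎

## 6. Proofs of Theorems A and C

Under the hypotheses of Theorem D, the map with components $F_\beta=z_\beta-TA^\beta$ satisfies $X_\alpha F=0$ and
$$\|F-{\rm id}\|_{r+1/2}\le C'_m\|A\|_r\qquad(1\le r\le m). \tag{6.1}$$
The remaining task is to make the smallness condition independent of $m$.

### Proof of Theorem A

We may assume that $\varepsilon=\|A\|_{\rm Lip}>0$. Take $\delta\le\delta_3$, and let $G_3$ be the map given by (6.1) with $m=3$. Then $\|G_3-{\rm id}\|_{3/2}\le C_0\varepsilon$.

Decrease $\delta$ so that, whenever $\|G-{\rm id}\|_{3/2}\le2C_0\delta$, the extension ${\rm id}+E(G-{\rm id})$ is $C^1$-close to the identity. It is then a diffeomorphism of $\mathbb C^n$, which we also denote by $G$. Call $G$ a *solution* if $X_\alpha G=0$ on $D$ and $\|G-{\rm id}\|_{3/2}<2C_0\varepsilon$.

Suppose a solution $G$ belongs to $\Lambda^s$ for some $s>2$. Then $\rho\circ G^{-1}$ is a $C^2$ defining function of $G(D)$. On $\overline D$, its standard Levi form pulls back to $\mathcal L_J\rho$, which differs from the standard Levi form of $\rho$ by $O(\varepsilon)$. After one more decrease of $\delta$, it follows that $G(D)$ is strictly pseudoconvex. So assertion 3 will follow from assertions 1 and 2. The constant $\delta$ is now fixed, uniformly for nearby domains.

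If $A\notin\Lambda^3$, then $F=G_3$ proves the theorem. Otherwise $G_3\in\Lambda^{7/2}$, and we use the following claim.

**Claim.** *Let $m\ge k\ge3$ be integers, and let $G\in\Lambda^{k+1/2}$ be a solution. Then $G$ is a limit in $C^{k-1}(\overline D)$ of solutions that belong to $\Lambda^{r+1/2}$ for every $r\in[1,m]$ with $A\in\Lambda^r$.*

The equations $X_\alpha G=0$ show that $A\in C^{k-1}(\overline D)$. Mollifying $G$ gives smooth diffeomorphisms $G^\nu\to G$ in $C^k$. The domains $D_\nu=G^\nu(D)$ converge in $C^2$ to the strictly pseudoconvex domain $G(D)$.

The push-forward of $J$ to $\overline{D_\nu}$ is formally integrable. Its matrix $A_\nu$ is determined by
$$X_\alpha G^\nu_\beta=\sum_\gamma\big((A_\nu)^\beta_\gamma\circ G^\nu\big)\,X_\alpha\overline{G^\nu_\gamma}.$$
The matrix $(X_\alpha\overline{G^\nu_\gamma})$ is close to the identity, and the left side tends to $0$ in $C^{k-1}$. Thus $\|A_\nu\|_{C^{k-1}}\to0$. Since $G^\nu$ is smooth, $A_\nu\in\Lambda^r$ whenever $A\in\Lambda^r$.

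For large $\nu$, apply Theorem D to $(D_\nu,A_\nu)$, with reference domain $G(D)$ and the given $m$. By (6.1), the resulting maps $F^\nu$ lie in $\Lambda^{r+1/2}$ for the required $r$, and
$$\|F^\nu-{\rm id}\|_{k-1/2}\le C\|A_\nu\|_{k-1}\to0.$$
So $F^\nu\circ G^\nu\to G$ in $C^{k-1}$. These maps are annihilated by the $X_\alpha$, and they are solutions for large $\nu$. This proves the Claim.

If $r^*=\sup\{r:A\in\Lambda^r\}$ is finite, apply the Claim to $G_3$ with $k=3$ and $m>r^*$. Any of the resulting solutions can serve as $F$.

If $A\in C^\infty$, the Claim gives inductively solutions $G_k\in\Lambda^{k+1/2}$, $k\ge3$, with $\|G_{k+1}-G_k\|_{C^{k-1}}\le2^{-k}$. Their limit $F$ is smooth on $\overline D$. It satisfies $X_\alpha F=0$ and $\|F-{\rm id}\|_{3/2}\le2C_0\varepsilon$, so it is an embedding. ∎

### Proof of Theorem C

We use the dilation argument of [GG]. After an affine change of coordinates, $p=0$ and $A(0)=0$. By integrability, the linear part of $A^\beta$ at $0$ is $\bar\partial$-closed. It therefore equals $\bar\partial q_\beta$ for a homogeneous quadratic polynomial $q_\beta$ in $z,\bar z$. In the coordinates $z-q(z)$ we have $A(0)=0$ and $\nabla A(0)=0$.

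Now $\mathcal L_J\rho$ agrees at $0$ with the standard Levi form. After a holomorphic change of coordinates, which preserves the conditions on $A$,
$$\rho=\rho_*+O(|z_n||z|)+o(|z|^2),\qquad\rho_*=|z'|^2-{\rm Im}\,z_n,\quad z=(z',z_n).$$
Pull back by $z\mapsto(tz',t^2z_n)$ and let $t\to0$. The functions $\rho_t=t^{-2}\rho(tz',t^2z_n)$ converge to $\rho_*$ in $C^2_{\rm loc}$. The entries of the new structure matrix are $t^jA^\beta_\alpha(tz',t^2z_n)$ with $j\in\{-1,0,1\}$. They tend to $0$ in $C^1$ on bounded subsets of $\{\rho_t\le0\}$.

Let $\kappa$ be smooth and convex, with $\kappa=0$ on $(-\infty,1]$ and $\kappa'>0$ on $(1,\infty)$. The domain $D_0=\{\rho_*+\kappa(|z_n|^2)<0\}$ is bounded, smooth and strictly pseudoconvex. Inside a fixed large ball, the domains
$$D_t=\{\rho_t+\kappa(|z_n|^2)<0\}$$
converge to $D_0$ in $C^2$. Each $D_t$ is contained in $\{\rho_t<0\}$ and coincides with it near $0$. Apply Theorem A on $D_t$ for small $t$, and undo the smooth changes of coordinates. ∎

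## 7. Proof of Theorem B

### The gain $1/2$ is optimal

We adapt Stein's example for the $\bar\partial$-equation (see [K]). Let $g(z_1)=c(1-z_1)^{r+i}$ with $c>0$ small. Put
$$X_2=\bar\partial_2+g(z_1)\partial_2,\qquad X_\alpha=\bar\partial_\alpha\quad(\alpha\ne2).$$
These fields commute because $g$ is holomorphic. We have $|\nabla^lg|\le C_lc\,|1-z_1|^{r-l}$ on $\mathbb B$. A dyadic decomposition in $|1-z_1|$ and (F1) give $\|g\|_r+\|g\|_{\rm Lip}=O(c)$.

Suppose there is a chart at $p$ of class $\Lambda^s$ with $s>r+\frac12$. We may assume $s\notin\mathbb Z$. Since $g(1)=0$, some component $f$ of the chart has $\partial_2f(p)\ne0$.

Fix a small $\sigma>0$. For small $t>0$ and real $x\in I_t=[1-t-\sigma,1-t]$, put
$$u_\pm(x)=\frac1{2\pi\sqrt t}\int_0^{2\pi}f(x,\sqrt t\,e^{i\theta},0,\dots,0)\,e^{\mp i\theta}d\theta .$$
The circles lie in $\mathbb B$, and $\|u_\pm\|_{\Lambda^s(I_t)}\le Ct^{-1/2}$.

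By Stokes' theorem, $u_+$ and $u_-$ are the means of $\partial_2f$ and $\bar\partial_2f$ over the disc $|z_2|\le\sqrt t$. Hence $u_\pm$ are uniformly bounded, $u_+$ is uniformly close to $\partial_2f(p)$, and $u_-=-gu_+$. The tame product and reciprocal estimates in Hölder spaces give
$$\|g\|_{\Lambda^s(I_t)}\le Ct^{-1/2}.$$
On the other hand, with $l=\lfloor s\rfloor$,
$$|g^{(l)}(1-t)-g^{(l)}(1-2t)|=c't^{r-l},\qquad c'>0.$$
So $\|g\|_{\Lambda^s(I_t)}\ge c''t^{r-s}$ with $c''>0$. Letting $t\to0$ gives $s\le r+\frac12$, a contradiction. ∎

### Smallness in $\Lambda^1$ does not suffice

We first make the ball concave in one complex direction at $p$, using a diffeomorphism that is close to the identity in $\Lambda^2$. We then apply a non-solvability argument of Nirenberg's type [N]. That holomorphic coordinates can fail to exist at such boundary points is due to Hill [Hi].

Let $\lambda_0\in C_c^\infty(\mathbb C)$ be real and equal to $|z_2|^2$ near $0$. For a large integer $\nu$, put
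$$\lambda(z_2)=\frac1\nu\sum_{j=1}^\nu4^{-j}\lambda_0(2^jz_2),\qquad G(z)=(z_1+\lambda(z_2),z_2,\dots,z_n),$$
and let $\Omega=G(\mathbb B)$. Then $G$ is a smooth diffeomorphism fixing $p$, and $\lambda=|z_2|^2$ near $0$. By (F1), $\|\nabla\lambda\|_1\le C/\nu$.

For $k\ge1$ let $U_k=\{|z_1-1-2^{-k}|<2^{-k-2}\}$. These discs have disjoint closures, contained in $\{|z_1|>1\}$. Choose $\theta_k\in C_c^\infty(U_k)$ with $\theta_k\ge0$ and $\int\theta_k=1$.

On $\overline\Omega$, the equation $z_2=0$ implies $|z_1|\le1$. So each $\theta_k(z_1)/z_2$ is smooth near $\overline\Omega$. If the constants $c_k>0$ are small and decrease fast enough, then
$$a=\sum_kc_k\,\theta_k(z_1)/z_2$$
belongs to $C^\infty(\overline\Omega)$, and $\|a\circ G\|_1\le1/\nu$. The fields
$$\bar\partial_1+a\,\partial_2,\quad\bar\partial_2,\ \dots,\ \bar\partial_n \tag{7.1}$$
commute. Their pull-back by $G$ defines a smooth formally integrable structure on $\overline{\mathbb B}$. Its matrix $A$ is a real-analytic function of $(\nabla\lambda,a\circ G)$ that vanishes at the origin. Since $\Lambda^1$ is a Banach algebra, $\|A\|_1\le C/\nu$.

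Let $f$ be $C^1$ near $p$ in $\overline\Omega$ and annihilated by (7.1). We show that $\partial_2f(p)=0$. Since also $\bar\partial_2f=0$, this rules out a chart at $p$.

Set $z_3=\dots=z_n=0$. For large $k$, put $\varrho^2=6\cdot2^{-k}$ and $V_k=\{|z_1-1|<\varrho^2/4\}$. The disc $V_k$ contains $\overline{U_j}$ for $j\ge k$ and misses $U_j$ for $j<k$. For $z_1\in V_k$, the circle $|z_2|=\varrho$ lies in $\Omega$, because
$$|z_1-\varrho^2|^2+\varrho^2\le(1-\tfrac34\varrho^2)^2+\varrho^2<1.$$
So $I(z_1)=\oint_{|z_2|=\varrho}f\,dz_2$ is a $C^1$ function on $V_k$, and
$$\bar\partial_1I=-\sum_jc_j\theta_j(z_1)\oint_{|z_2|=\varrho}\partial_2f\,\frac{dz_2}{z_2}.$$
In particular, $I$ is holomorphic on the connected open set $V_k'=V_k\setminus\big(\{1\}\cup\bigcup_{j\ge k}\overline{U_j}\big)$.

If $z_1\in V_k$ and $|z_1|<1$, then the whole disc $|z_2|\le\varrho$ lies in $\Omega$. Indeed, for $0\le x\le\varrho^2$,
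$$|z_1-x|^2+x=|z_1|^2-x(2\,{\rm Re}\,z_1-1-x)<1.$$
Cauchy's theorem gives $I(z_1)=0$ for such $z_1$. Hence $I=0$ on $V_k'$, and so on $\partial U_k$. Stokes' theorem on $U_k$ now gives
$$\int_{U_k}\theta_k(z_1)\left(\frac1{2\pi i}\oint_{|z_2|=\varrho}\partial_2f\,\frac{dz_2}{z_2}\right)dV(z_1)=0 .$$
The left side is an average of $\partial_2f$ over a set that shrinks to $p$ as $k\to\infty$. Therefore $\partial_2f(p)=0$. ∎
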